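\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Ratios Beyond the Square-Root Barrier]{A Reciprocity Law for Reciprocals of Hecke $L$-Functions, and Ratios Beyond the Square-Root Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known methods for one-level densities and ratios in a family $\F$ of $L$-functions over a number field reach Dirichlet coefficients of size at most $|\F|^2$, even under GRH. We cross this barrier for the coefficients of $1/L$, in the family of quartic twists of an angular Hecke character of $\Q(i)$. Our main tool is an unconditional functional equation for a double Dirichlet series made of reciprocals of these $L$-functions. It exchanges $U$ M\"obius sums of length $X$ for $X/U^2$ M\"obius sums of length $X^2/U^3$. Under GRH we deduce that the average of the M\"obius sums saves a power over the GRH bound for all $X\le U^{3-\eps}$. We also prove the Ratios Conjecture for $L(\frac12+\alpha)/L(\frac12+\gamma)$ with error $U^{-3\re\gamma+\eps}$ in a cone of small shifts, where the barrier corresponds to $U^{-2\re\gamma}$. The cone does not contain the diagonal $\alpha=\gamma$, so the one-level density itself is not obtained beyond the barrier.
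\end{abstract}
\maketitle

\section{Introduction}
\subsection{Low-Lying Zeros, Ratios, and the Square-Root Barrier}
Let $\F$ be a finite family of $L$-functions with conductors of size $c$. The Katz--Sarnak density conjecture \cite{KS} predicts the one-level density of their low-lying zeros. By the explicit formula, a test function with Fourier support in $[-\Delta,\Delta]$ involves the Dirichlet coefficients at primes up to $X=c^\Delta$. Under the Generalized Riemann Hypothesis (GRH), the sum of these coefficients is $O(X^{1/2+\eps})$ for each member of $\F$. The problem is to find further cancellation in the average over $\F$.

Waxman \cite{Wax} did this for the angular characters $\Xi_k(z)=(z/\bar z)^{2k}$ of $\Z[i]$, with $1\le k\le K$ and $\Delta<1$. Here $c\asymp K^2$, so his range is $X<|\F|^2$. He pointed out that no family had been treated unconditionally past this point. We call $X=|\F|^2$ the \textbf{square-root barrier}. In the usual argument GRH does not move it: a summation formula replaces $\F$ by a dual family with about $X/|\F|$ members, and this is a gain only when $X<|\F|^2$. The theorem of Drappeau, Pratt and Radziwi\l\l\ \cite{DPR} passes support $2$, but for a family of size $c^2$, and so it stays below the barrier. For Waxman's family the terms just beyond the barrier count primes $a^2+b^2$ with $b$ very small. Indeed, Gou, Wang and Xu \cite{GWX} obtain an asymptotic formula for primes $a^2+1$ from GRH and a hypothesis on ratios in that family.

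Waxman's prediction for larger $\Delta$ comes from the Ratios Conjecture of Conrey, Farmer and Zirnbauer \cite{CFZ,CS}, which describes the average of $L(\frac12+\alpha)/L(\frac12+\gamma)$ over $\F$. The same barrier appears there. Under GRH, the coefficients of $1/L(\frac12+\gamma)$ beyond $X$ contribute about $X^{-\re\gamma}$. Control of M\"obius sums of length $|\F|^\kappa$ therefore corresponds to an error term $|\F|^{-\kappa\re\gamma}$. Under GRH, \v Cech \cite{Cech} reached $\kappa=2$ for real Dirichlet characters, and Gao and Zhao \cite{GZ1} carried his method over to $\Q(i)$. For quartic characters of prime moduli see \cite{GZ2}, and for low-lying zeros and non-vanishing of quartic twists see \cite{DDFW,CFD}. Over function fields with a large constant field, topological methods are available as well \cite{Wang}. Over a number field we know of no discrete family in which $\kappa>2$ has been reached. Our goal is to reach $\kappa=3$.

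\subsection{Main Results}
Write $\lambda=1+i$, $N(z)=|z|^2$ and $\xi(z)=z/|z|$. A Gaussian integer is \textbf{primary} if it is $\equiv1\bmod\lambda^3$. For primary $n$, let $\chi_n(u)=(u/n)_4$ be the quartic residue symbol. Fix $k\in\Z$ and put
\[
\psi_u(n)=\xi(n)^k\,\overline{\chi_n(u)},\qquad L(s,\psi_u)=\sum_{n\text{ primary}}\frac{\psi_u(n)}{N(n)^s}.
\]
For $k=0$ these are the quartic Hecke $L$-functions. For $k=1$ they belong to the elliptic curves $y^2=x^3-ux$, and for $4\mid k$ they are the quartic twists of Waxman's $L$-functions. In each case the Euler factor at $\lambda$ is omitted.

Let $\sum^\flat$ denote a sum over primary squarefree $u$. Fix smooth functions $V,W$ supported in $[1,2]$, with $W\ge0$ and $W\neq0$. The family with $N(u)\asymp U$ has $\asymp U$ members, of conductor $\asymp U$. Set
\[
R_U(\alpha,\gamma)=\Big(\sideset{}{^\flat}\sum_uW\Big(\frac{N(u)}U\Big)\Big)^{-1}\sideset{}{^\flat}\sum_u\frac{L(\frac12+\alpha,\psi_u)}{L(\frac12+\gamma,\psi_u)}W\Big(\frac{N(u)}U\Big).
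\]
The Ratios Conjecture predicts that this tends to
\begin{equation}\label{Adef}
A(\alpha,\gamma)=\prod_\varpi\Big(1+\frac q{q+1}\cdot\frac{1-q^{\alpha-\gamma}}{\xi(\varpi)^{-4k}q^{2+4\alpha}-1}\Big),
\end{equation}
where $\varpi$ runs over primary primes and $q=N(\varpi)$.

\begin{theorem}\label{main}
Assume GRH for the Hecke $L$-functions of $\Q(i)$. There are constants $\gamma_0,C_0>0$, with $C_0\gamma_0<\frac14$, such that the following hold.

\textnormal{(i)} For fixed $\alpha,\gamma$ with $0<\re\gamma<\gamma_0$ and $C_0\re\gamma\le\re\alpha<\frac14$,
\[
R_U(\alpha,\gamma)=A(\alpha,\gamma)+O\big(U^{-3\re\gamma+\eps}\big).
\]

\textnormal{(ii)} For all $U,X\ge2$,
\[
\sideset{}{^\flat}\sum_u\sum_{n\text{ primary}}\mu(n)\psi_u(n)W\Big(\frac{N(u)}U\Big)V\Big(\frac{N(n)}X\Big)\ll(UX)^\eps\,UX^{1/2}\Big(\frac X{U^3}\Big)^{\gamma_0}.
\]
\end{theorem}

The bound in (ii) saves a power over the GRH bound $UX^{1/2}$ for all $X\le U^{3-\eps}$. It comes from a symmetry of the M\"obius sums, which we now describe. Let $e(z)=\exp(2\pi i\re z)$ and $g(r,n)=\sum_{x\bmod n}\chi_n(x)e(rx/n)$. With $v$ running over primary elements, define
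\begin{equation}\label{GC}
G(h,n)=\sum_{v^4\mid n}N(v)\frac{g(h^3,n/v^4)}{|n/v^4|},\qquad C(u,n)=\frac1{|n|}\sum_{h\bmod n}G(h,n)e\Big(-\frac{hu}n\Big).
\end{equation}
We shall see in Lemma \ref{local} that, with $\ell=k-1$,
\begin{equation}\label{CisMu}
C(u,n)\xi(n)^{\ell}=\mu(n)\psi_u(n)\qquad\text{whenever $u$ or $n$ is squarefree}.
\end{equation}
For general $u$, the Dirichlet series with these coefficients is $1/L(s,\psi_u)$ times a Dirichlet polynomial supported on the primes whose square divides $u$.

Let $m_0$ be a large power of $16$, to be fixed in Section 4. For primary squarefree $d$ put $m=m_0d^4$. A \textbf{weight of level $d$} is a function $\Psi(u,n)$ of $u\in\Z[i]$ and primary $n$ that is periodic modulo $m$ in each variable and vanishes unless $(n,d)=1$. It is \textbf{quartic} if $\Psi(x^4u,y^4n)=\Psi(u,n)$ for all $x,y$ prime to $m$. An example is the indicator function of ``$u$ is primary''. For $\ell,j\in\Z$ set
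\[
Z_{\ell,j}(s,w;\Psi)=\sum_{u\neq0}\ \sum_{n\text{ primary}}\frac{\Psi(u,n)\,C(u,n)\,\xi(n)^\ell\xi(u)^j}{N(n)^sN(u)^w}.
\]

\begin{theorem}\label{recip}
Let $\Psi$ be a quartic weight of level $d$, and consider the involution
\[
(s,w)\mapsto(s',w')=(2s+w-1,\ 3-3s-2w).
\]
Unconditionally, $Z_{\ell,j}(s,w;\Psi)$ continues meromorphically from the region $\re s,\re w>1$ to the convex hull of this region and the region $\re s',\re w'>1$. In the latter region,
\begin{equation}\label{FE}
Z_{\ell,j}(s,w;\Psi)=\mathcal X(s,w)\,Z_{2\ell+j,\,-3\ell-2j}(s',w';\Psi'_{s,w}).
\end{equation}
Here $\mathcal X$ is the factor \eqref{Xdef}, a ratio of gamma factors divided by a polynomial in $2^{-s-w}$, and $\Psi'_{s,w}$ is a weight of level $d$ that depends holomorphically on $(s,w)$.
\end{theorem}

Thus the sum over $N(u)\asymp U$ and $N(n)\asymp X$ is dual to a sum of the same kind, of lengths
\[
U'=X/U^2,\qquad X'=X^2/U^3.
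\]
The dual family is smaller than the original one precisely when $X<U^3$.

To say what is needed about zeros, we call a Hecke character of \textbf{type $k$} if on primary $n$ it equals $\xi(n)^k$ times a character of a residue ring of $\Z[i]$. Let $\Theta_k\in[\frac12,1]$ be the supremum of the real parts of the zeros of all $L$-functions of type $k$.

\begin{theorem}\label{completed}
Suppose that $k+j\neq1$ and $3k+2j\neq3$, and let $\Theta'=\Theta_{2k+j-1}$. Unconditionally, for $U,X\ge2$,
\begin{multline*}
\sum_{u,n\text{ primary}}C(u,n)\xi(n)^{k-1}\xi(u)^jW\Big(\frac{N(u)}U\Big)V\Big(\frac{N(n)}X\Big)\\
=\mathcal M+O\big((UX)^\eps X^{2\Theta'}U^{1-3\Theta'}\big).
\end{multline*}
Here $\mathcal M=0$ if $j\neq0$. If $j=0$ then $\mathcal M$ is given by \eqref{Mdef}, and $\mathcal M\ll UX^{1/4+\eps}$. If $X\le U^{2-\eps}$, the error term is $O(U^{-B})$ for every $B$.
\end{theorem}

The error term saves a power over $UX^{1/2}$ for $X\le U^{\kappa-\eps}$, where
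\begin{equation}\label{kappa}
\kappa=\frac{6\Theta'}{4\Theta'-1}\in[2,3].
\end{equation}
So the barrier is reached with no hypothesis, and it is crossed as soon as the dual characters have a zero-free half-plane. For $j=1-2k$ and $k\neq0,-1$ the dual characters have finite order. Recent preprints give $\Theta_0\le31/32$ (Cureton and Thorner, see \cite{Liu}), and indeed $\Theta_0=\frac12$ \cite[Corollary 21.9]{ERH}. These yield $\kappa\geq93/46$ and $\kappa=3$ respectively, with no further hypothesis. In the same way, the case $(k,j)=(0,1)$ of Theorem \ref{general}, which extends Theorem \ref{main}, involves only characters of finite order. None of our proofs uses these preprints. For $j=0$ the dual characters have infinite order.

We should say what is not proved. The one-level density comes from the ratio at $\alpha=\gamma$, and our constant $C_0$ is larger than $1$. We therefore obtain no new range for the one-level density, and we do not treat the average over $k$ in Waxman's family. What crosses the barrier is the denominator of the ratio.

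The proof of Theorem \ref{recip} has three steps. Poisson summation in $u$ multiplies $\mu(n)$ by a quartic Gauss sum. By the evaluation of a Jacobi sum, the product is the conjugate Gauss sum times an angular character. Kubota's functional equation then applies to the sum over $n$. A second Poisson summation squares the Gauss sum, and the M\"obius function reappears.

Several of these ideas come from elsewhere. The quartic identity is classical and is noted in \cite[\S1.1]{DDHL}. The idea of using such an identity to make a M\"obius sum automorphic is taken from OpenAI's proof of the quasi-Riemann hypothesis \cite{OAI}, which works with sextic characters. Poisson summation and Kubota's functional equation were combined by Friedberg, Hoffstein and Lieman \cite{FHL} for averages of $L$ rather than $1/L$. Over $\mathbb F_q(T)$, Sawin and Whitehead \cite{SW} prove functional equations of these two kinds for a general class of multiple Dirichlet series, and the function field analogue of \eqref{FE} is a composition of three of theirs. The use of convexity in tube domains follows \cite{DGH,Cech}.

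Section 2 collects facts about Hecke characters and Gauss sums, and Section 3 studies the coefficients $C(u,n)$. In Section 4 we set up the three steps, and in Section 5 we combine them to prove Theorem \ref{recip}. Section 6 contains the proofs of Theorems \ref{completed} and \ref{main}.

\section{Hecke Characters and Gauss Sums}
From now on $a,d,f,n,v$ are primary, $d$ is squarefree, and $\varpi$ is a primary prime of norm $q$. We write $\sigma=\re s$ and $\omega=\re w$, and likewise with primes or subscripts. Implied constants and exponents $B$ may depend on $k,\ell,j$, but never on $d$ or on a weight. The sup norm of a weight is $\|\Psi\|$.

\subsection{Characters}
By quartic reciprocity and its supplements \cite[Ch.\ 9]{IR}, the map $n\mapsto\chi_n(u)$ is a character modulo $16u$. Moreover $\chi_{n_1}(n_2)\chi_{n_2}(n_1)=\pm1$ for coprime $n_1,n_2$, and
\begin{equation}\label{rec}
\chi_\varpi(n)=\chi_n(\eta\varpi),\qquad\eta=\chi_\varpi(-1).
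\end{equation}
Put
\[
\E_d=\{i^b\lambda^cf:\ 0\le b,c\le3,\ f\mid d^3\}.
\]

\begin{lemma}\label{kummer}
The characters $n\mapsto\overline{\chi_n(\delta)}$, for $\delta\in\E_d$, are exactly the characters of the group of primary units modulo $m$ that are trivial on fourth powers.
\end{lemma}
\begin{proof}
These characters are distinct, since no quotient of two distinct elements of $\E_d$ is a fourth power in $\Q(i)$. The fourth powers have index $4N(4)=64$ in the $\lambda$-adic units, hence index $16$ in the primary ones. They have index $4$ in the $\varpi$-adic units. So the quotient group has order at most $|\E_d|$.
\end{proof}

If $\psi$ has type $k$ and modulus $\mathfrak q$, primitive or not, then for $\sigma\ge\Theta_k+\eps$ we have
\begin{equation}\label{lindelof}
\frac1{L(s,\psi)},\quad\frac{s-1}{s+1}L(s,\psi)\ \ll_\eps\ \big(N(\mathfrak q)(2+|s|)\big)^\eps.
\end{equation}
This is Littlewood's standard argument with the Borel--Carath\'eodory and three circles theorems; see \cite[\S14.2]{Tit} and \cite[\S5.7]{IK}.

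\subsection{Gauss Sums}
For $(x,n)=1$ and $(n_1,n_2)=1$ we have
\begin{equation}\label{gmult}
\begin{gathered}
g(xr,n)=\overline{\chi_n(x)}\,g(r,n),\\
g(r,n_1n_2)=\chi_{n_1}(n_2)\chi_{n_2}(n_1)g(r,n_1)g(r,n_2).
\end{gathered}
\end{equation}
For $\varpi\nmid r$, $b\ge0$ and $c\ge1$,
\begin{equation}\label{gpp}
g(r\varpi^b,\varpi^c)=\begin{cases}
q^b\sum_{x\bmod\varpi}\chi_\varpi(x)^ce(rx/\varpi)&\text{if }c=b+1,\\
q^c-q^{c-1}&\text{if }c\le b\text{ and }4\mid c,\\
0&\text{otherwise}.\end{cases}
\end{equation}
The next identity is the source of the M\"obius function.

\begin{lemma}\label{jacobi}
We have $g(1,\varpi)^2=-\chi_\varpi(-1)\,\xi(\varpi)\,q$.
\end{lemma}
\begin{proof}
Write $\chi=\chi_\varpi$. Suppose first that $\varpi=x+iy$ has prime norm $p$. Then $g(1,\varpi)^2$ is the product of the Jacobi sum $J(\chi,\chi)$ and the quadratic Gauss sum $\sum_{t\bmod p}(\frac tp)\exp(2\pi itx/p)=(\frac xp)\sqrt p$. As $x$ is odd and $p\equiv y^2\bmod x$, quadratic reciprocity gives $(\frac xp)=1$. Also $J(\chi,\chi)=-\chi(-1)\varpi$ by \cite[\S9.9]{IR}.

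Now let $\varpi=-p$ be inert. Then $\chi(-1)=1$, $\chi(\bar x)=\overline{\chi(x)}$ and $e(\bar x/p)=e(x/p)$. Hence $\chi$ and $\bar\chi$ have the same Gauss sum, and its square is $q$. Since $\xi(\varpi)=-1$, the claim follows.
\end{proof}

\section{Completing the M\"obius Function}
From \eqref{GC} and \eqref{gmult} we get, for $(x,n)=1$,
\begin{equation}\label{equiv}
G(xh,n)=\chi_n(x)G(h,n),\qquad C(xu,n)=\overline{\chi_n(x)}\,C(u,n).
\end{equation}
Trivially $G(h,n)\ll N(n)$ and $C(u,n)\ll N(n)^{3/2}$.

\begin{lemma}\label{local}
For fixed $u\neq0$, the function $n\mapsto C(u,n)$ is multiplicative, and
\[
C(u,\varpi)=-\xi(\varpi)\overline{\chi_\varpi(u)}.
\]
Let $\nu=\ord_\varpi u$ and $c\ge2$. Then $C(u,\varpi^c)=0$ unless $\nu\ge2$ and $c\le2\nu+1$, and in that case $|C(u,\varpi^c)|\le(\nu+1)q^{c/2+\nu/4}$. In particular \eqref{CisMu} holds.
\end{lemma}
\begin{proof}
Put $F(u,n)=N(n)^{-1}\sum_{h\bmod n}g(h^3,n)e(-hu/n)$. The function $g(h^3,n/v^4)$ has period $n/v^4$ in $h$, so \eqref{GC} gives
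\begin{equation}\label{CF}
C(u,n)=\sum_{v^4\mid(u,n)}N(v)^3F(u/v^4,n/v^4).
\end{equation}
For coprime $n_1,n_2$, write $h=h_1n_2+h_2n_1$ and apply \eqref{gmult}. This gives
\[
F(u,n_1n_2)=\big(\chi_{n_1}(n_2)\chi_{n_2}(n_1)\big)^2F(u,n_1)F(u,n_2)=F(u,n_1)F(u,n_2).
\]
Also $F(x^4u,n)=F(u,n)$ for $(x,n)=1$. Hence $C(u,\cdot)$ is multiplicative.

Since $g(h^3,\varpi)=\chi_\varpi(h)g(1,\varpi)$, we have $F(u,\varpi)=\overline{\chi_\varpi(-u)}\,g(1,\varpi)^2/q$. Lemma \ref{jacobi} now gives the value of $C(u,\varpi)$.

Next, put $c^*=\lfloor2c/3\rfloor$. We claim that, for all $c\geq0$,
\begin{equation}\label{Fclaim}
\begin{gathered}
|F(u,\varpi^c)|\le q^{c^*},\\
F(u,\varpi^c)=0\quad\text{if }\nu<c^*\text{ or }c\in\{2,3\}.
\end{gathered}
\end{equation}
The case $c=0$ is trivial.

Suppose $4\nmid c$. By \eqref{gpp}, $g(h^3,\varpi^c)$ vanishes unless $c=3b+1$ and $h=\varpi^bh_0$ with $\varpi\nmid h_0$. It then equals $\chi_\varpi(h_0)^c$ times a constant of modulus $q^{c-1/2}$. The sum of $\chi_\varpi(h_0)^ce(-h_0u/\varpi^{2b+1})$ over $h_0\bmod\varpi^{2b+1}$ vanishes unless $\nu=2b$, and then it has modulus $q^{2b+1/2}$. As $2b=c^*$, this proves \eqref{Fclaim} in this case.

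Suppose $4\mid c$ and $c>0$. Then $g(r,\varpi^c)=q^c\mathbf 1_{\varpi^c\mid r}-q^{c-1}\mathbf 1_{\varpi^{c-1}\mid r}$. With $b=\lceil c/3\rceil$ and $b'=\lceil(c-1)/3\rceil\in\{b-1,b\}$, we get
\[
F(u,\varpi^c)=q^{c-b}\mathbf 1_{\nu\ge c-b}-q^{c-1-b'}\mathbf 1_{\nu\ge c-b'}.
\]
As $c-b=c^*$, this completes the proof of \eqref{Fclaim}.

Finally take $n=\varpi^c$ in \eqref{CF}, and consider the term $v=\varpi^b$. Put $c_1=c-4b$. The term vanishes unless $\nu\ge4b+c_1^*$. For $c\ge2$ this forces $c\ge4$ and $\nu\ge c^*\ge2$, so $c\le2\nu+1$. Since $c_1/2\ge3c_1^*/4$, the modulus of the term is at most
\[
q^{3b+c_1^*}\le q^{c/2+b+c_1^*/4}\le q^{c/2+\nu/4}.
\]
There are at most $\nu+1$ terms.
\end{proof}

For $u\neq0$ let $u_2=\prod_{\varpi^2\mid u}\varpi^{\ord_\varpi u}$. Let $\rho$ be a character of the primary units modulo $m$. By Lemma \ref{local}, with $k=\ell+1$,
\[
\sum_n\frac{C(u,n)\rho(n)\xi(n)^\ell}{N(n)^s}=\frac{P_u(s,\rho)}{L(s,\psi_u\rho)},
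\]
where $P_u$ is a Dirichlet polynomial and $P_u(s,\rho)\ll N(u)^\eps N(u_2)^{1/4}$ for $\sigma\ge\frac12$. So for $\sigma\ge\Theta_k+\eps$, \eqref{lindelof} gives
\begin{equation}\label{nsum}
\frac{P_u(s,\rho)}{L(s,\psi_u\rho)}\ll N(u_2)^{1/4}\big(N(mu)(2+|s|)\big)^\eps.
\end{equation}
Expanding as an Euler product, we also have
\begin{equation}\label{usum}
\sum_{u\neq0,\ d^2\mid u}\frac{N(u_2)^{1/4}}{N(u)^{1+\eps}}\ll_\eps\prod_{\varpi\mid d}2q^{-3/2}\ll N(d)^{-5/4}.
\end{equation}

The following terminology will keep track of uniformity. Let $\RR\subset\R^2$ be open. A function of $(s,w)$, depending linearly on a weight $\Psi$ of level $d$, is \textbf{moderate} on $\RR$ if it is holomorphic for $(\sigma,\omega)\in\RR$ and if for every $T$ there is an exponent $B$ such that it is
\[
\ll\|\Psi\|\big(N(d)(2+|s|+|w|)\big)^B
\]
for $(\sigma,\omega)$ in any compact subset of $\RR\cap[-T,T]^2$. The implied constant may depend on the compact set, but $B$ may not.

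\begin{lemma}\label{R0}
For every weight $\Psi$, the function $Z_{\ell,j}(s,w;\Psi)$ is moderate on $\{\sigma>\Theta_{\ell+1},\ \omega>1\}$.
\end{lemma}
\begin{proof}
For each $u$, expand $\Psi(u,\cdot)$ in the characters $\rho$. There are at most $N(m)$ of them, and the coefficients are at most $\|\Psi\|$. Now sum \eqref{nsum} over $u$, using \eqref{usum} with $d=1$.
\end{proof}

\section{Three Functional Equations}
Alongside $Z$ we use the series
\[
Y_{\ell,j}(s,w;\Phi)=\sum_{h\neq0}\sum_n\frac{\Phi(h,n)G(h,n)\xi(n)^\ell\xi(h)^j}{N(n)^sN(h)^w},
\]
where $\Phi$ is a weight. It converges absolutely for $\sigma>2$, $\omega>1$. Poisson summation exchanges $Z$ and $Y$, and Kubota's functional equation takes $Y$ to itself.

\subsection{Poisson Summation}
For a function $\phi$ on $\Z[i]/M$, put
\[
\hat\phi(h)=\frac1{|M|}\sum_{x\bmod M}\phi(x)e(hx/M),\qquad\zeta_j(w,\phi)=\sum_{u\neq0}\frac{\phi(u)\xi(u)^j}{N(u)^w}.
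\]
Hecke's theta argument shows that $\zeta_j(w,\phi)$ is entire, except for a simple pole at $w=1$ with residue $\pi\hat\phi(0)/|M|$ when $j=0$. It also gives
\begin{equation}\label{hecke}
\begin{gathered}
\zeta_j(w,\phi)=X_j(w)\,\xi(M)^jN(M)^{\frac12-w}\zeta_{-j}(1-w,\hat\phi),\\
X_j(w)=(-i)^{|j|}\pi^{2w-1}\frac{\Gamma(1-w+|j|/2)}{\Gamma(w+|j|/2)}.
\end{gathered}
\end{equation}
By the Phragm\'en--Lindel\"of principle, in any vertical strip and away from the pole,
\begin{equation}\label{zetabound}
\zeta_j(w,\phi)\ll\|\phi\|N(M)^{2+|\omega|}(2+|w|)^B.
\end{equation}

For a weight $\Psi$, let $\bar n$ be the inverse of $n$ modulo $m$, and define
\[
\Psi^\sharp(h,n)=\frac1{|m|}\sum_{x\bmod m}\Psi(x,n)e(hx\bar n/m).
\]
This is a weight of the same level, with $\|\Psi^\sharp\|\le|m|\|\Psi\|$. A change of variable in $x$ shows that it is quartic if $\Psi$ is.

\begin{lemma}\label{poisson}
Let $\Psi$ be any weight. Then $Z_{\ell,j}(s,w;\Psi)$ and $Y_{\ell,j}(s,w;\Psi)$, multiplied by $w-1$ if $j=0$, are moderate on $\{\sigma>5+|\omega|\}$. If in addition $\omega<0$, then
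\begin{align*}
Z_{\ell,j}(s,w;\Psi)&=X_j(w)\xi(m)^jN(m)^{\frac12-w}\,Y_{\ell+j,-j}(s+w-\tfrac12,1-w;\Psi^\sharp),\\
Y_{\ell,j}(s,w;\Psi)&=X_j(w)\xi(m)^jN(m)^{\frac12-w}\,Z_{\ell+j,-j}(s+w-\tfrac12,1-w;\Psi^\natural),
\end{align*}
where $\Psi^\natural(u,n)=\chi_n(-1)\Psi^\sharp(u,n)$.
\end{lemma}
\begin{proof}
For fixed $n$, the inner sum in $Z$ is $\zeta_j(w,\phi)$ with $\phi(u)=\Psi(u,n)C(u,n)$ and $M=mn$. By \eqref{zetabound} the sum over $n$ converges absolutely when $\sigma>5+|\omega|$. This proves the first claim for $Z$, and the proof for $Y$ is the same.

Modulo $n$, the transform of $C(\cdot,n)$ is $G(\cdot,n)$, by \eqref{GC}. The transform of $G(\cdot,n)$ at $u$ is $C(-u,n)=\chi_n(-1)C(u,n)$. Let $\bar m$ be the inverse of $m$ modulo $n$. The Chinese remainder theorem gives
\[
\hat\phi(h)=\Psi^\sharp(h,n)G(h\bar m,n)=\Psi^\sharp(h,n)G(h,n),
\]
by \eqref{equiv} and because $m$ is a fourth power. Insert this in \eqref{hecke} and sum over $n$ to get the first identity. The second follows in the same way.
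\end{proof}

\subsection{Kubota's Series}
For $r\neq0$ put
\[
D^{(d)}_\ell(r,s)=\sum_{(v,d)=1}\frac{\xi(v)^{4\ell}}{N(v)^{4s-1}}\sum_{(n,d)=1}\frac{g(r,n)\xi(n)^\ell}{N(n)^{s+1/2}},\qquad D_\ell=D^{(1)}_\ell.
\]
By \eqref{gmult}, $D_\ell^{(d)}(r,s)$ is unchanged when $r$ is multiplied by the fourth power of a divisor of $\lambda d$. For $\delta\in\E_d$,
\begin{equation}\label{GD}
\sum_{(n,d)=1}\frac{\overline{\chi_n(\delta)}\,G(h,n)\xi(n)^\ell}{N(n)^s}=D_\ell^{(d)}(\delta h^3,s).
\end{equation}
Let $\Pi_0(s)=(s-\frac34)(s-\frac14)$, let $\Pi_\ell=1$ for $\ell\neq0$, and put
\[
\Gamma_\ell(s)=(2\pi)^{6s-3}\prod_{b=-1}^1\frac{\Gamma(1-s+|\ell|/2+b/4)}{\Gamma(s+|\ell|/2+b/4)}.
\]
The following is the only input from the theory of metaplectic forms.

\begin{proposition}[Kubota \cite{Kub}, Diaconu {\cite[Theorem 2.1]{Dia}}]\label{kubota}
The function $\Pi_\ell(s)D_\ell(r,s)$ is entire, and of finite order in vertical strips. There are a non-zero polynomial $Q_\ell$ and a power $m_0$ of $16$ such that, for $\delta\in\E_1$ and primary $r$,
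\[
Q_\ell(2^{-s})D_\ell(\delta r,s)=\Gamma_\ell(s)\,\xi(r)^\ell N(r)^{\frac12-s}\sum_{\delta'\in\E_1}A_{\delta,\delta'}(r;s)D_{-\ell}(\delta'r,1-s).
\]
Here the $A_{\delta,\delta'}(r;s)$ are Laurent polynomials in $2^{-s}$ that depend on $r$ only modulo $m_0$.
\end{proposition}

We explain how this corresponds to the references; see also \cite[\S4]{DDHL} and \cite[\S9.1]{DDFW}. In the notation of \cite{DDHL}, the sums over the two classes $n\equiv\beta\bmod4$ are $\psi^{(4)}_\beta(s+\frac12,\nu,-\ell)$ with $\nu=r/2$. The two classes are separated by $\chi_n(-1)$, that is, by $r\mapsto-r$. These two series occur among the $\nu$-th Fourier coefficients of the Eisenstein series attached to the $24$ essential cusps of the principal congruence subgroup of level $4$. The functional equation in \cite{Dia} relates these $24$ coefficients by a matrix of rational functions of $2^{-s}$ that does not depend on $\nu$, and $Q_\ell$ is a common denominator. By \cite[Remark 4.2]{DDHL} and the formulas that follow it, each coefficient is a finite linear combination of the series $2^{-bs}\psi^{(4)}_\beta(s,\pm\lambda^{2b}\nu,\cdot)$. The range of $b$ is bounded in terms of $\ord_\lambda\nu$, and the constants are exponential sums in $\nu$ to moduli that are powers of $\lambda$. Taking $\nu=\delta r/2$ gives the stated form.

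In Theorem \ref{recip} we take $m_0$ from Proposition \ref{kubota}, applied with $\ell+j$ in place of $\ell$. We now remove the primes dividing $d$, in the manner of Heath-Brown and Patterson \cite{HBP}.

\begin{lemma}\label{leveld}
The function $\Pi_\ell(s)D^{(d)}_\ell(r,s)$ is entire, and in any vertical strip it is
\[
\ll N(r)^{2+|\sigma|}\big(N(d)(2+|s|)\big)^B.
\]
For $\delta\in\E_d$ and primary $r$ prime to $d$,
\[
Q_\ell(2^{-s})D^{(d)}_\ell(\delta r,s)=\Gamma_\ell(s)\,\xi(r)^\ell N(r)^{\frac12-s}\sum_{\delta'\in\E_d}A^{(d)}_{\delta,\delta'}(r;s)D^{(d)}_{-\ell}(\delta'r,1-s).
\]
The coefficients $A^{(d)}_{\delta,\delta'}(r;s)$ depend on $r$ only modulo $m$. They are holomorphic for $\sigma<\frac34$, and are $O(N(d)^B)$ for $-T\le\sigma\le\frac12$, with $B$ depending on $T$.
\end{lemma}
\begin{proof}
Let $d=1$. For $\sigma\geq2$ we have $D_\ell(r,s)\ll1$. On a line $\sigma<-1$ that avoids the zeros of $Q_\ell(2^{-s})$, Proposition \ref{kubota} gives the bound $N(r)^{1/2-\sigma}(2+|s|)^B$. Only finitely many lines are excluded, so the stated bound follows from the Phragm\'en--Lindel\"of principle.

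We now pass from $d$ to $d\varpi$. Write $D=D_\ell^{(d)}(\cdot,s)$ and $D'=D_\ell^{(d\varpi)}(\cdot,s)$, and put $y=\xi(\varpi)^\ell q^{-s}$ and $t=qy^4$. For $\varpi\nmid n$, \eqref{rec} and \eqref{gmult} give
\[
g(R,\varpi^cn)=g(R,\varpi^c)\,g(R\eta^c\varpi^{2c},n).
\]
Let $R=r\varpi^b$ with $\varpi\nmid r$ and $0\le b\le3$. By \eqref{gpp}, only $c=0$ and $c=b+1$ contribute. Hence
\begin{equation}\label{down}
(1-t)D(R)=D'(R)+\beta(R)D'(R^*).
\end{equation}
Here $\beta(R)=g(R,\varpi^{b+1})(y/\sqrt q)^{b+1}$, while $R^*=\eta^{b+1}r\varpi^{2-b}$ for $b\le2$ and $R^*=R$ for $b=3$.

If $b=3$ then $\beta(R)=-t$. If $b\le2$ then $R^{**}=R$, and $\beta(R)\beta(R^*)=t$. To see the last identity, note that the Gauss sums of $\chi_\varpi^c$ and $\bar\chi_\varpi^c$ have product $\eta^cq$ for $c=1,2,3$, and that $\chi_\varpi(\eta)=\eta$. So \eqref{down} can be inverted:
\begin{equation}\label{up}
D'(R)=\begin{cases}D(R)-\beta(R)D(R^*)&\text{if }b\le2,\\D(R)&\text{if }b=3.\end{cases}
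\end{equation}
This proves the continuation and the bound for $d\varpi$.

For the functional equation, first apply \eqref{up}. Then apply the functional equation of level $d$, with $r\varpi^b$ and $r\varpi^{2-b}$ in place of $r$. Finally apply \eqref{down} with $(-\ell,1-s)$ in place of $(\ell,s)$. The factors $\beta$ depend on $r$ only modulo $\varpi$. The only denominator introduced is $1-\xi(\varpi)^{-4\ell}q^{4s-3}$, which is non-zero for $\sigma<\frac34$ and has modulus at least $\frac45$ for $\sigma\le\frac12$. Each prime multiplies the bounds by at most $q^B$, with $B$ depending only on the strip. This completes the induction.
\end{proof}

\subsection{The Middle Functional Equation}
\begin{lemma}\label{middle}
Let $\Phi$ be a quartic weight of level $d$. Then $\Pi_\ell(s)Y_{\ell,j}(s,w;\Phi)$ is moderate on $\{\omega>8+3|\sigma|\}$. In the part of this region where $\sigma<-1$,
\[
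Q_\ell(2^{-s})Y_{\ell,j}(s,w;\Phi)=\Gamma_\ell(s)\,Y_{-\ell,\,j+3\ell}(1-s,\,w+3s-\tfrac32;\Phi^*_{s,w}).
\]
Here $\Phi^*_{s,w}$ is a weight of level $d$ whose values are moderate, uniformly in its two arguments, on $\{\sigma<\frac12,\ \omega>1\}$.
\end{lemma}
\begin{proof}
By Lemma \ref{kummer} we may write $\Phi(h,n)=\sum_{\delta\in\E_d}\Phi_\delta(h)\overline{\chi_n(\delta)}$ for $(n,d)=1$. Each $\Phi_\delta$ is periodic modulo $m$ and bounded by $\|\Phi\|$. By \eqref{GD},
\[
Y_{\ell,j}(s,w;\Phi)=\sum_{h\neq0}\frac{\xi(h)^j}{N(h)^w}\sum_{\delta\in\E_d}\Phi_\delta(h)D^{(d)}_\ell(\delta h^3,s).
\]
The bound in Lemma \ref{leveld} now proves the first claim.

Factor $h=h_0h_1$, where $h_1$ is primary and prime to $d$, and every prime factor of $h_0$ divides $\lambda d$. For each $\delta\in\E_d$ let $\delta(h_0)$ be the element of $\E_d$ such that $\delta(h_0)h_0^3/\delta$ is a fourth power. Put
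\[
\widetilde\Phi_\delta(h_1;w)=\sum_{h_0}\frac{\xi(h_0)^j}{N(h_0)^w}\Phi_{\delta(h_0)}(h_0h_1).
\]
This is periodic modulo $m$ in $h_1$. For $\omega>1$ it is holomorphic and $O(\|\Phi\|N(d))$. We have
\[
Y_{\ell,j}(s,w;\Phi)=\sum_{h_1}\frac{\xi(h_1)^j}{N(h_1)^w}\sum_{\delta\in\E_d}\widetilde\Phi_\delta(h_1;w)D^{(d)}_\ell(\delta h_1^3,s).
\]
Apply the functional equation of Lemma \ref{leveld} with $r=h_1^3$, and expand the dual series by \eqref{GD}. This gives the stated identity, with
\[
\Phi^*_{s,w}(h,n)=\sum_{\delta,\delta'\in\E_d}\widetilde\Phi_\delta(h;w)A^{(d)}_{\delta,\delta'}(h^3;s)\overline{\chi_n(\delta')}
\]
when $h$ is primary and $(hn,d)=1$, and $\Phi^*_{s,w}(h,n)=0$ otherwise.
\end{proof}

\section{The Reciprocity Law}
We need Bochner's tube theorem \cite[Theorem 2.5.10]{Hor} in the following form.

\begin{lemma}\label{tube}
Let $\mathcal B\subset\R^b$ be open and connected, and let $\phi$ be holomorphic and bounded on $\mathcal B+i\R^b$. Then $\phi$ extends holomorphically to the tube over the convex hull of $\mathcal B$, with the same supremum. On that hull, $x\mapsto\log\sup_y|\phi(x+iy)|$ is convex.
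\end{lemma}
\begin{proof}
The extension is Bochner's theorem. Applying it to $1/(\phi-c)$ with $|c|>\sup|\phi|$ shows that the supremum does not increase. Convexity is the three lines theorem.
\end{proof}

When $\mathcal B\subset[-T,T]^b$, the lemma also applies to functions of polynomial growth, after dividing by a power of the product of the $z_i+T+1$, where $z_1,\dots,z_b$ are the coordinates.

Fix $\Theta\in[\Theta_{\ell+1},1]$ and $\Theta'\in[\Theta_{2\ell+j+1},1]$. In the $(\sigma,\omega)$-plane put
\[
\RR_0=\{\sigma>\Theta,\ \omega>1\},\qquad\RR_4=\{\sigma'>\Theta',\ \omega'>1\},
\]
and let $\Omega$ be the convex hull of $\RR_0\cup\RR_4$. The two regions have their corners at $(\Theta,1)$ and $(2\Theta',1-3\Theta')$. The boundary of $\Omega$ consists of the segment joining the corners, a ray from the first in direction $(0,1)$, and a ray from the second in direction $(1,-2)$.

Let $P(s,w)$ be the product of the following factors:
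\[
w-1\ \text{ if }j=0;\qquad\Pi_{\ell+j}(s+w-\tfrac12);\qquad3s+2w-3\ \text{ if }3\ell+2j=0.
\]
Theorem \ref{recip} follows from the case $\Theta=\Theta'=1$ of the next result.

\begin{theorem}\label{continuation}
For quartic weights $\Psi$, the function $P(s,w)Z_{\ell,j}(s,w;\Psi)$ is moderate on $\Omega$, and \eqref{FE} holds on $\RR_4$.
\end{theorem}
\begin{proof}
Introduce the coordinates
\begin{align*}
(s_1,w_1)&=(s+w-\tfrac12,\ 1-w),\\
(s_2,w_2)&=(1-s_1,\ w_1+3s_1-\tfrac32)=(\tfrac32-s-w,\ 3s+2w-2).
\end{align*}
Then $(s_2+w_2-\frac12,1-w_2)=(s',w')$. Along these three changes of variable, the indices in Lemmas \ref{poisson} and \ref{middle} change as follows:
\[
(\ell,j)\mapsto(\ell+j,-j)\mapsto(-\ell-j,\,3\ell+2j)\mapsto(2\ell+j,\,-3\ell-2j).
\]
Write $Z=Z_{\ell,j}(s,w;\Psi)$ and $Q=Q_{\ell+j}(2^{-s_1})$, and define
\[
\RR_1=\{\sigma>5+|\omega|\},\quad\RR_2=\{\omega_1>8+3|\sigma_1|\},\quad\RR_3=\{\sigma_2>5+|\omega_2|\}.
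\]
The five regions $\RR_0,\dots,\RR_4$ are convex, and consecutive ones meet. No others meet. Indeed, $\sigma_1>1$ on $\RR_0\cup\RR_1$ while $\sigma_1<0$ on $\RR_3\cup\RR_4$. On $\RR_2$ we have $\omega<0$ and $\omega_2>0$, which excludes $\RR_0$ and $\RR_4$. We also note that $\omega_1>1$ on $\RR_3\cup\RR_4$.

We continue $Z$ along this chain. The function $PZ$ is moderate on $\RR_0$ by Lemma \ref{R0}, and on $\RR_1$ by Lemma \ref{poisson}. On $\RR_1\cap\RR_2$, Lemma \ref{poisson} gives
\[
Z=X_j(w)\xi(m)^jN(m)^{\frac12-w}\,Y_{\ell+j,-j}(s_1,w_1;\Psi^\sharp).
\]
The weight $\Psi^\sharp$ is quartic, so Lemma \ref{middle} shows that $PZ$ is moderate on $\RR_2$. Let $\Phi=(\Psi^\sharp)^*_{s_1,w_1}$. On $\RR_2\cap\RR_3$ the same lemma gives
\[
QZ=X_j(w)\Gamma_{\ell+j}(s_1)\xi(m)^jN(m)^{\frac12-w}\,Y_{-\ell-j,\,3\ell+2j}(s_2,w_2;\Phi).
\]
The series $Y$ is linear in its weight, and the values of $\Phi$ are moderate on $\RR_3\cup\RR_4$. The gamma factors are holomorphic and of polynomial growth there, as $\omega<0$ and $\sigma_1<0$. So Lemma \ref{poisson} shows that $QPZ$ is moderate on $\RR_3$. On $\RR_3\cap\RR_4$ it gives \eqref{FE}, with
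\begin{equation}\label{Xdef}
\begin{gathered}
\mathcal X(s,w)=\frac{X_j(w)\,\Gamma_{\ell+j}(s_1)\,X_{3\ell+2j}(w_2)}{Q_{\ell+j}(2^{-s_1})},\\
\Psi'_{s,w}=\xi(m)^{3\ell+3j}N(m)^{1-w-w_2}\,\Phi^\natural.
\end{gathered}
\end{equation}
Finally, Lemma \ref{R0} applied to the right side of \eqref{FE} shows that $QPZ$ is moderate on $\RR_4$.

Thus $QPZ$ is moderate on the connected set $\RR=\RR_0\cup\dots\cup\RR_4$, and by Bochner's theorem it extends to the tube over the convex hull of $\RR$. From the description of $\partial\Omega$, for every $T$ there is a $T'$ such that $\RR\cap(-T',T')^2$ is connected and its convex hull contains $\Omega\cap[-T,T]^2$. Applying Lemma \ref{tube} to connected, relatively compact open subsets of $\RR\cap(-T',T')^2$, we find that $QPZ$ is moderate on $\Omega$.

It remains to remove $Q$, which vanishes on a discrete set of complex lines $s_1=c$. Each such line meets the tube over the convex hull of $\RR$ in a connected set. This set contains points over $\RR_2$, where $PZ$ is holomorphic. Hence $QPZ$ vanishes along each line at least to the same order as $Q$, and $PZ$ is holomorphic. Since $Q$ is periodic in $\operatorname{Im}s_1$, the maximum principle on small discs in $s$ transfers the bounds from $QPZ$ to $PZ$.
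\end{proof}

\section{Proof of Theorems \ref{completed} and \ref{main}}
Throughout this section $\ell=k-1$ and $\Theta'=\Theta_{2k+j-1}$. We write $\widetilde V$ and $\widetilde W$ for the Mellin transforms of $V$ and $W$. They are entire and decay rapidly in vertical strips.

\subsection{Proof of Theorem \ref{completed}}
Let $\Psi$ be the indicator function of ``$u$ is primary'', and take $\Theta=1$. The sum in the theorem equals
\[
\frac1{(2\pi i)^2}\int_{(10)}\int_{(2)}Z_{\ell,j}(s,w;\Psi)\widetilde V(s)\widetilde W(w)X^sU^w\,dw\,ds.
\]
The hypotheses on $k$ and $j$ say that $P$ is $w-1$ if $j=0$, and $1$ otherwise. Move $w$ to the line $\omega=0$, staying in $\RR_1\cap\Omega$. For $j=0$ we cross the pole at $w=1$. The mean value of $\Psi(u,n)C(u,n)$ over $u$ is $G(0,n)/(8|n|)$, so the residue contributes
\begin{equation}\label{Mdef}
\mathcal M=\frac\pi8\widetilde W(1)\,U\sum_n\frac{G(0,n)}{|n|}\xi(n)^{k-1}V\Big(\frac{N(n)}X\Big).
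\end{equation}
Now $G(0,n)$ vanishes unless $n$ is a fourth power, and $G(0,n)/|n|\le\sum_{v^4\mid n}N(v)^{-1}$. Therefore $\mathcal M\ll UX^{1/4+\eps}$.

By Theorem \ref{continuation}, we may move the remaining contour to any point of the convex set $\Omega\cap\{\omega<1\}$, and in particular to any point of $\RR_4$. There the integral is
\[
\ll X^\sigma U^\omega=\frac{U^3}X\Big(\frac{X^2}{U^3}\Big)^{\sigma'}\Big(\frac X{U^2}\Big)^{\omega'}.
\]
Taking $(\sigma',\omega')$ close to $(\Theta',1)$ gives the stated error term. If $X\le U^{2-\eps}$, we take $\sigma'=2$ and $\omega'$ large instead.\qed

\begin{Remark}
\textnormal{Assume GRH, and let $k\neq1$ and $j=0$. We may also fix $s=\frac12+\gamma$ and move only $w$. This evaluates the smoothed sum of $P_u(s,1)/L(s,\psi_u)$ over all primary $u$ with error $O(U^{1-3\re\gamma+\eps})$, for the whole range $0<\re\gamma\le\frac12$. For $\re\gamma\ge\frac16$ this is the square-root error term that the Ratios Conjecture predicts. The restriction to small $\gamma$ in Theorem \ref{main} is the cost of the sieve below.}
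\end{Remark}

\subsection{Sieving to the Squarefree Family}
Define
\[
\mathcal Z(z,s,w)=\sideset{}{^\flat}\sum_u\frac{L(z,\psi_u)}{L(s,\psi_u)}\cdot\frac{\xi(u)^j}{N(u)^w},
\]
and let $\mathcal Z^\circ(s,w)$ be the same series with $L(z,\psi_u)$ replaced by $1$. Let $\kappa$ be as in \eqref{kappa}.

\begin{proposition}\label{sieve}
Suppose $\Theta_k=\frac12$. There are $\gamma_0\in(0,\frac1{60}]$ and $C_0>0$, with $C_0\gamma_0=\frac1{10}$, such that the following holds for each $\gamma_1\in(0,\gamma_0]$. The functions $(z-1)(w-1)\mathcal Z$ and $(w-1)\mathcal Z^\circ$ are holomorphic in the region
\[
\mathcal D(\gamma_1):\qquad\re z>\tfrac12+C_0\gamma_1,\qquad\sigma>\tfrac12+\gamma_1,\qquad\omega>1-\kappa\gamma_1,
\]
and they grow polynomially when the real parts stay in a compact subset.
\end{proposition}
\begin{proof}
Take $\Theta=\frac12$, and put
\[
\mathcal Z_d(z,s,w)=\sum_{\substack{u\text{ primary}\\d^2\mid u}}L(z,\psi_u)\frac{\xi(u)^j}{N(u)^w}\sum_n\frac{C(u,n)\xi(n)^\ell}{N(n)^s}.
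\]
We bound this in two regions and then interpolate.

\smallskip
\textbf{The first region.} Let $\mathcal B_1=\{\re z>\frac12\}\times\RR_0$. On compact subsets of $\mathcal B_1$, the estimates \eqref{lindelof}, \eqref{nsum} and \eqref{usum} give
\begin{equation}\label{B1}
(z-1)\mathcal Z_d\ll N(d)^{-5/4}(2+|z|+|s|)^2.
\end{equation}
By \eqref{CisMu}, we have $\mathcal Z=\sum_d\mu(d)\mathcal Z_d$ in this region.

\smallskip
\textbf{The second region.} For $d_0\mid d$, let $I_{d_0}(u)$ be $1$ if $\varpi^2\nmid u$ for all $\varpi\mid d_0$, and $0$ otherwise. Then
\[
\mathbf 1_{d^2\mid u}=\sum_{d_0\mid d}\mu(d_0)I_{d_0}(u),\qquad L(z,\psi_u)=\sum_a\frac{\xi(a)^k\overline{\chi_a(u)}}{N(a)^z}.
\]
Let $d_1$ be the product of the primes dividing $ad_0$. If $I_{d_0}(u)\chi_a(u)\neq0$, then $\varpi^2\nmid u$ for every $\varpi\mid d_1$. By Lemma \ref{local}, the Euler factor of the sum over $n$ at such a prime is $1-\psi_u(\varpi)q^{-s}$. Multiplying out these factors gives
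\[
\mathcal Z_d=\sum_a\sum_{d_0\mid d}\sum_{f\mid d_1}\frac{\mu(d_0)\mu(f)\xi(af)^k}{N(a)^zN(f)^s}\,Z_{\ell,j}(s,w;\Psi_{a,d_0,f}),
\]
where
\[
\Psi_{a,d_0,f}(u,n)=\mathbf 1_{u\text{ primary}}\,I_{d_0}(u)\,\overline{\chi_{af}(u)}\,\mathbf 1_{(n,d_1)=1}.
\]
This is a quartic weight of level $d_1$, bounded by $1$, and $N(d_1)\le N(ad)$. Let $B\geq0$ be the exponent that Theorem \ref{continuation} provides for $T=5$, and put $B_1=B+3$. The sum over $a$ converges in
\[
\mathcal B_2=\{\re z>B_1-1\}\times\big(\Omega\cap(-5,5)^2\big),
\]
and on compact subsets of $\mathcal B_2$,
\begin{equation}\label{B2}
P(s,w)\mathcal Z_d\ll N(d)^{B_1}(2+|s|+|w|)^B.
\end{equation}

\smallskip
\textbf{Interpolation.} The convex sets $\mathcal B_1$ and $\mathcal B_2$ meet, so Lemma \ref{tube} applies to $(z-1)P\mathcal Z_d$. Choose $\gamma_0=1/(20B_1)$ and $C_0=2B_1$. Given $\gamma_1\le\gamma_0$, put
\[
\theta=\frac{\gamma_1}{2\Theta'-\frac12}\le2\gamma_1,\qquad p_*=(B_1,\ 2\Theta',\ 1-3\Theta').
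\]
The point $p_*$ lies in the closure of $\mathcal B_2$, and
\[
(1-\theta)(\tfrac12,\tfrac12,1)+\theta p_*=\big(\tfrac12+\theta(B_1-\tfrac12),\ \tfrac12+\gamma_1,\ 1-\kappa\gamma_1\big).
\]
Hence each real point of $\mathcal D(\gamma_1)$ has the form $(1-\theta)p_1+\theta p_*$ with $p_1\in\mathcal B_1$. As $\mathcal B_1$ is open, it also has the form $(1-\theta)p_1+\theta p_2$ with $p_1\in\mathcal B_1$ and $p_2\in\mathcal B_2$. By \eqref{B1}, \eqref{B2} and the convexity in Lemma \ref{tube}, the function $(z-1)P\mathcal Z_d$ is holomorphic on $\mathcal D(\gamma_1)$. On compact sets of real parts it is bounded by a polynomial in $|z|+|s|+|w|$, independent of $d$, times
\[
N(d)^{-\frac54(1-\theta)+\theta B_1}\le N(d)^{-11/10}.
\]
So the sum over $d$ converges on $\mathcal D(\gamma_1)$.

In that region $\sigma+\omega>\frac32-2\gamma_0>\frac54$ and $3\sigma+2\omega>\frac72-3\gamma_0>3$. The factors of $P$ other than $w-1$ are therefore bounded away from zero, and may be removed. The proof for $\mathcal Z^\circ$ is the same, with only the term $a=1$.
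\end{proof}

\subsection{The Main Term}
Let $c_0$ be the residue of $\sum^\flat_uN(u)^{-w}$ at $w=1$. For large $\re z$ and $\sigma$,
\[
\mathcal Z=\sum_{a,n}\frac{\mu(n)\xi(an)^k}{N(a)^zN(n)^s}\cdot\frac{L(w,\rho_{an})}{L(2w,\rho_{an}^2)},\qquad\rho_{an}(u)=\overline{\chi_{an}(u)}\,\xi(u)^j,
\]
where the $L$-series run over primary $u$. For $\omega\ge\frac34$ and away from $w=1$, the last quotient is holomorphic and bounded by a fixed power of $N(an)(2+|w|)$. It has a pole at $w=1$ only if $j=0$ and $an$ is a fourth power, and then the residue is $c_0\prod_{\varpi\mid an}q/(q+1)$.

For $j=0$, the residue of $\mathcal Z$ at $w=1$ is therefore
\[
c_0\prod_\varpi\Big(1+\frac q{q+1}\sum_{b\ge1}\xi(\varpi)^{4kb}\big(q^{-4bz}-q^{-(4b-1)z-s}\big)\Big)=c_0A(z-\tfrac12,s-\tfrac12).
\]
The product converges absolutely for $\re z,\sigma>\frac12$, so this identity persists throughout $\mathcal D(\gamma_1)$. For $\mathcal Z^\circ$ only $n=1$ contributes, and the residue is $c_0$. For $j\neq0$ neither series has a pole at $w=1$.

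\subsection{Proof of Theorem \ref{main}}
We prove the following more precise statement.

\begin{theorem}\label{general}
Let $k,j\in\Z$, suppose that $\Theta_k=\frac12$, and define $\kappa$ by \eqref{kappa} with $\Theta'=\Theta_{2k+j-1}$. Let $\gamma_0,C_0$ be as in Proposition \ref{sieve}. For fixed $\alpha,\gamma$ with $0<\re\gamma<\gamma_0$ and $C_0\re\gamma\le\re\alpha<\frac14$,
\begin{multline*}
\sideset{}{^\flat}\sum_u\frac{L(\frac12+\alpha,\psi_u)}{L(\frac12+\gamma,\psi_u)}\xi(u)^jW\Big(\frac{N(u)}U\Big)\\
=\mathbf 1_{j=0}\,c_0\widetilde W(1)A(\alpha,\gamma)\,U+O\big(U^{1-\kappa\re\gamma+\eps}\big).
\end{multline*}
Moreover, for $U,X\ge2$,
\[
\sideset{}{^\flat}\sum_u\sum_n\mu(n)\psi_u(n)\xi(u)^jW\Big(\frac{N(u)}U\Big)V\Big(\frac{N(n)}X\Big)\ll(UX)^\eps UX^{1/2}\Big(\frac X{U^\kappa}\Big)^{\gamma_0}.
\]
\end{theorem}
\begin{proof}
The first sum equals
\[
\frac1{2\pi i}\int_{(2)}\mathcal Z(\tfrac12+\alpha,\tfrac12+\gamma,w)\widetilde W(w)U^w\,dw.
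\]
Apply Proposition \ref{sieve} with $\gamma_1$ slightly smaller than $\re\gamma$, and move the contour to $\omega=1-\kappa\re\gamma+\eps$. The residue at $w=1$ gives the main term.

The second sum is the double Mellin integral of $\mathcal Z^\circ(s,w)\widetilde V(s)\widetilde W(w)X^sU^w$. Move it to $\sigma=\frac12+\gamma_0+\eps$ and $\omega=1-\kappa\gamma_0+\eps$. The residue at $w=1$ contributes $\mathbf 1_{j=0}\,c_0\widetilde W(1)U\,V(1/X)$, which vanishes because $X\ge2$. The remaining integral satisfies the stated bound.
\end{proof}

Under GRH we have $\Theta_k=\Theta'=\frac12$, and so $\kappa=3$. Take $j=0$. Part (ii) of Theorem \ref{main} is then the second assertion of Theorem \ref{general}. Part (i) follows from the first assertion on dividing by
\[
\sideset{}{^\flat}\sum_uW\Big(\frac{N(u)}U\Big)=c_0\widetilde W(1)U+O(U^{1/2+\eps}).\qquad\qed
\]

\end{document}
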